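\documentclass[aps,pra,twocolumn,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb}

\newtheorem{cond}{Condition}
\newtheorem{thm}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bsig}{\boldsymbol{\sigma}}

\begin{document}

\title{Joint probabilities of non-commuting observables that vanish for impossible outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A joint quasi probability should have the correct marginals, and it should vanish whenever one of its outcomes is impossible. For two non-degenerate observables in finite dimensions, Hofmann argued that these conditions select combinations of the two Kirkwood-Dirac distributions. Here, I determine all solutions for an arbitrary pair of observables, with any dimension, degeneracy and spectrum. For irreducible pairs such as position and momentum, only one complex constant remains free. I then solve the existence problem for any number of orthonormal bases. An irreducible family of three or more bases has a solution in just three cases: three non-coplanar axes of a qubit, four qubit axes along the diagonals of a rectangular box, and three mutually unbiased bases of a qutrit. Finally, it is shown that the same requirements, applied to two independent copies of the system, leave only ordered products of projectors. This holds for any finite family of observables, and a solution then exists exactly when the family splits into two commuting sets.
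\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A quantum state fixes the statistics of every observable, but it does not say how the outcomes of incompatible measurements should be combined. If negative or complex values are admitted, many joint distributions agree with the separate measurements. Any preference for one of them must therefore rest on further principles, and it is important to know exactly what such principles imply.

The ambiguity is almost as old as the theory. Wigner's phase space function \cite{Wig32} and Kirkwood's complex alternative \cite{Kir33} both have the correct marginals for position and momentum. Dirac extended the second construction to general observables \cite{Dir45}, and Margenau and Hill studied its real part \cite{Mar61}. The Kirkwood-Dirac (KD) distribution, which is the expectation value of a product of two projectors, has since become a standard tool in quantum metrology and thermodynamics \cite{Arv24}.

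Several attempts have been made to explain its special role. Hofmann proposed that a joint probability must be zero whenever the state excludes one of the two outcomes, and concluded that only combinations of the two orderings of the projectors are possible \cite{Hof14}. More recently, Spriet, Langrenez, Brummelhuis and De Bi\`evre characterized the KD distributions by their conditional expectations \cite{Spr25}. Both results concern two non-degenerate observables in finite dimensions, and the second also assumes that all overlaps of the eigenvectors are non-zero. Pei, Chen and Quan allowed degenerate spectra, but assumed that the distribution is given by a universal analytic function of the two projectors \cite{Pei23}.

In the following, I take Hofmann's conditions and remove these restrictions. Theorem~\ref{thm:two} gives all solutions for two arbitrary observables, together with a necessary and sufficient criterion for the two orderings to exhaust them. Theorem~\ref{thm:many} determines which families of three or more bases have a solution at all. Theorem~\ref{thm:copies} shows that mixtures of orderings are eliminated when impossible outcomes of two independent systems are also taken into account. This characterizes the KD distribution itself, without any assumption on the projective measurements involved.

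\section{Operator representation of joint probabilities}
\label{sec:ops}

To cover degenerate and continuous spectra, outcomes must be described by sets. Let $\cH$ be a complex Hilbert space of any dimension. The $i$-th observable is a projection valued measure $P_i(E)$ on the measurable subsets $E$ of an outcome space $\Omega_i$. As in \cite{Hof14}, the joint distribution is taken to be linear in the state $\rho$,
\begin{equation}
\rho(E_1,\dots,E_n)=\Tr\big(\Pi(E_1,\dots,E_n)\,\rho\big).
\end{equation}
The operators $\Pi(E_1,\dots,E_n)$ are bounded and finitely additive in each argument. They need not be Hermitian, and they need not be functions of the projectors. No covariance or continuity is assumed. Only Sec.~\ref{sec:many} uses countable additivity, by which I mean that all expectation values $\langle\psi|\Pi|\psi\rangle$ are countably additive in each argument separately.

A closed subspace is called invariant if all projectors of the observables under consideration map it into itself. The observables are \emph{irreducible} if $0$ and $\cH$ are the only invariant subspaces. By Schur's lemma, every bounded operator that commutes with all of their projectors is then a multiple of the identity. The complement of a projector is written $P^\perp=1-P$.

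\section{Reasonable requirements and their solution for two observables}
\label{sec:two}

The distribution must first of all agree with the measurement of each single observable.

\begin{cond}
\label{c:marg}
The marginals are given by the Born rule,
\begin{equation}
\Pi(\Omega_1,\dots,E_i,\dots,\Omega_n)=P_i(E_i).
\end{equation}
\end{cond}

A marginal of zero could still result from a cancellation between non-zero joint values. The second requirement forbids this.

\begin{cond}
\label{c:supp}
If the state excludes one of the outcomes, the joint value is zero,
\begin{equation}
\langle\psi|\Pi(E_1,\dots,E_n)|\psi\rangle=0
\quad\mbox{if}\quad P_i(E_i)\psi=0
\end{equation}
for some $i$.
\end{cond}

These are the first and third conditions of \cite{Hof14}, which together imply the second one given there. I will call any solution $\Pi$ a \emph{joint probability}. By polarization, Condition~\ref{c:supp} is equivalent to
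\begin{equation}
\label{eq:corner}
P_i(E_i)^\perp\,\Pi(E_1,\dots,E_n)\,P_i(E_i)^\perp=0
\end{equation}
for all $i$. Every marginal of a joint probability is a joint probability of the remaining observables. If $\Pi$ is a solution, so is $(\Pi+\Pi^\dagger)/2$.

For two distinct projectors of rank one, Eq.~(\ref{eq:corner}) leaves a two-dimensional space of operators. For higher ranks it can leave many more, so the problem cannot be solved one outcome at a time. The way forward is to rewrite the conditions as a product rule.

Consider one observable $P$. For a measurable function $f$ with finitely many values, let $\hat f=\int f\,dP$, and identify sets with their indicator functions. Suppose that a linear map $\delta$ from such functions to bounded operators satisfies
\begin{equation}
\label{eq:delta}
\delta(1)=0,\qquad P(E)^\perp\delta(E)P(E)^\perp=0 .
\end{equation}
For a finite partition $\{E_j\}$, write $P_j=P(E_j)$ and $\delta_j=\delta(E_j)$. Then $P_j\delta_kP_l=0$ unless $k=j$ or $k=l$. Since $\sum_k\delta_k=0$, it follows that $P_j\delta_jP_j=0$ and that $P_j\delta_lP_l=-P_j\delta_jP_l$. If $f$ has the value $f_j$ on $E_j$, we obtain $P_j\delta(f)P_l=(f_j-f_l)P_j\delta_jP_l$, or
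\begin{equation}
\label{eq:inner}
\delta(f)=\Big[\hat f,\ \sum_j P_j\delta_j\Big].
\end{equation}
Any two functions are constant on the cells of a common partition, and therefore
\begin{equation}
\label{eq:leibniz}
\delta(ff')=\hat f\,\delta(f')+\delta(f)\,\hat f' .
\end{equation}
Conversely, Eq.~(\ref{eq:leibniz}) with $f=f'=1$ and with $f=f'=E$ gives Eq.~(\ref{eq:delta}).

Now take two observables $P$ and $Q$, let $\hat g=\int g\,dQ$, and extend $\Pi$ bilinearly to functions. Define
\begin{equation}
D(f,g)=\Pi(f,g)-\hat g\hat f,\qquad K(f,g)=[\hat f,\hat g].
\end{equation}
The product $Q(F)P(E)$ satisfies both conditions. Hence $\Pi$ is a joint probability if and only if $D$ obeys the product rule (\ref{eq:leibniz}) in each argument. The commutator $K$ obeys the same two rules.

At this point a device from ring theory can be used \cite{Bre93}. Expanding $D(ff',gg')$ first in the left argument and then in the right one gives
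\begin{align}
&\hat f\hat g\,D(f',g')+\hat f D(f',g)\hat g' \nonumber\\
&\qquad+\hat g D(f,g')\hat f'+D(f,g)\,\hat g'\hat f' .
\end{align}
The opposite order gives the same two middle terms, with $\hat g\hat f$ in the first term and $\hat f'\hat g'$ in the last. The difference of the two expansions is
\begin{equation}
\label{eq:key}
K(f,g)\,D(f',g')=D(f,g)\,K(f',g').
\end{equation}
This identity ties together the values of $\Pi$ at different outcomes.

Let $\cD$ be the linear span of the ranges of all $K(f,g)$, and let $\cH_1$ be its closure. Since $K(f,g)^\dagger=-K(f^*,g^*)$, the orthogonal complement $\cH_0$ is the common kernel of the commutators. The product rule reads
\begin{equation}
\label{eq:move}
\hat f'K(f,g)=K(f'f,g)-K(f',g)\hat f ,
\end{equation}
and there is a corresponding relation for $\hat g'$. Thus all projectors map $\cD$ into itself, and both $\cH_1$ and $\cH_0$ are invariant. Equation~(\ref{eq:key}) shows that each $D(f,g)$ maps $\cD$ into $\cD$ and $\cH_0$ into $\cH_0$. We can therefore write $D=D_0+D_1$, where $D_k$ acts only in $\cH_k$. Each part obeys the product rules, and $D_1$ satisfies Eq.~(\ref{eq:key}).

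To find $D_1$, take a vector $\psi=\sum_kK(f_k,g_k)\xi_k$ in $\cD$ and put $\chi=\sum_kD_1(f_k,g_k)\xi_k\in\cH_1$. By Eq.~(\ref{eq:key}),
\begin{equation}
\label{eq:chi}
K(f,g)\chi=D_1(f,g)\psi\quad\mbox{for all } f,g .
\end{equation}
The commutators have no common null vector in $\cH_1$, so $\chi$ depends only on $\psi$ and not on its representation as a sum. The assignment $Z\psi=\chi$ thus defines a linear operator $Z:\cD\to\cH_1$ with
\begin{equation}
D_1(f,g)=ZK(f,g).
\end{equation}
If $\psi_m\to0$ and $Z\psi_m\to\chi$, then Eq.~(\ref{eq:chi}) gives $K(f,g)\chi=0$ for all $f,g$, so that $\chi=0$. This means that $Z$ is closable. Since $D_1$ satisfies the same relation (\ref{eq:move}) as $K$, we also have $Z\hat f'K(f,g)=\hat f'ZK(f,g)$, and likewise for $\hat g'$. Hence $Z$ commutes on $\cD$ with all projectors of both observables.

Conversely, let $Z:\cD\to\cH_1$ be any closable operator with this commutation property. Then $ZK(f,g)$ is bounded by the closed graph theorem, and it inherits both product rules from $K$.

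To find $D_0$, fix a finite partition for each observable. Equation~(\ref{eq:inner}) gives $D_0(f,g)=[\hat f,Y(g)]$ with $Y(g)=\sum_jP_jD_0(E_j,g)$. The observables commute on $\cH_0$, so $Y$ obeys the product rule in $g$. A second use of Eq.~(\ref{eq:inner}) provides a bounded operator $X$ on $\cH_0$ such that
\begin{equation}
\label{eq:double}
D_0(f,g)=[\hat f,[\hat g,X]]=[\hat g,[\hat f,X]]
\end{equation}
for all functions that are constant on the cells. Conversely, a map that has this form on every pair of finite partitions obeys both product rules. If the observables have finitely many outcomes, a single $X$ suffices.

It remains to decide when this freedom reduces to a number. Suppose that the observables are irreducible on $\cH_1\neq0$. The closure of the graph of $Z$ is a subspace of $\cH_1\oplus\cH_1$ that is invariant under all $P(E)\oplus P(E)$ and $Q(F)\oplus Q(F)$. By Schur's lemma, the four blocks of the projector onto it are scalars, so the subspace has the form $\cH_1\otimes\ell$ with $\ell\subseteq\mathbb{C}^2$. A non-zero graph requires $\ell=\mathbb{C}(1,\lambda)$, and hence $Z=\lambda$. If $\cH_1$ is reducible instead, the projector onto a proper non-zero invariant subspace is an admissible $Z$ that is not a scalar on the dense subspace $\cD$.

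Next, call an observable constant on $\cH_0$ if each of its projectors equals $0$ or $1$ there. If either observable is constant, Eq.~(\ref{eq:double}) gives $D_0=0$. Otherwise there are projectors $P=P(E)$ and $Q=Q(F)$ that are both non-trivial on $\cH_0$. At least one of the pairs $(PQ,P^\perp Q^\perp)$ and $(PQ^\perp,P^\perp Q)$ then consists of two non-zero projectors on $\cH_0$. Choosing unit vectors $\xi,\eta$ in their ranges and $X=|\xi\rangle\langle\eta|$ gives $[P,[Q,X]]=\pm X\neq0$. This completes the proof of the following result.

\begin{thm}
\label{thm:two}
The joint probabilities of two arbitrary observables are exactly the operators
\begin{align}
\Pi(E,F)={}&Q(F)P(E)+Z\,[P(E),Q(F)]\nonumber\\
&+D_0(E,F),
\label{eq:general}
\end{align}
where $Z:\cD\to\cH_1$ is closable and commutes with all projectors of both observables, and $D_0$ acts in $\cH_0$ and has the form (\ref{eq:double}) on every pair of finite partitions. All joint probabilities have the form
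\begin{equation}
\label{eq:lambda}
\Pi(E,F)=\lambda P(E)Q(F)+(1-\lambda)Q(F)P(E)
\end{equation}
with a constant $\lambda\in\mathbb{C}$ if and only if $\cH_1$ is zero or irreducible and at least one observable is constant on $\cH_0$. In particular, this is the case for every irreducible pair.
\end{thm}

Position and momentum on $L^2(\mathbb{R}^N)$ are irreducible. Their joint probabilities are therefore the affine combinations of Kirkwood's function and its complex conjugate. Countable additivity and covariance under phase space translations follow from the two conditions and do not have to be imposed.

Both additional terms in Eq.~(\ref{eq:general}) occur in simple systems. For the observables $\sigma_z\otimes1$ and $\sigma_x\otimes1$, any operator on the second factor can serve as $Z$. For the pair $(\sigma_z,\sigma_z)$ with outcomes $a,b=\pm1$, the operators $\delta_{ab}|a\rangle\langle a|+ab\,\sigma_x$ form a solution with $D_0\neq0$.

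\section{Three or more observables}
\label{sec:many}

In a product of three projectors, the middle factor does not enforce Eq.~(\ref{eq:corner}). It is therefore no longer clear that a solution exists. I will now settle this question for non-degenerate discrete observables, that is, for orthonormal bases of a separable Hilbert space of dimension $d\le\infty$.

Consider an irreducible family of $n\geq3$ bases that are distinct as sets of rays. Suppose that it has a countably additive joint probability, which may be taken to be Hermitian. Vectors from three of the bases $A,B,C$ are denoted by $a,b,c$, their projectors by $P_a,P_b,P_c$, and the marginals of $\Pi$ by $\Pi(a,b)$, $\Pi(a,b,c)$, and so on. A plane is a subspace of two complex dimensions.

The starting point is a geometric constraint. Let $a$ and $b$ be non-parallel, and let $L=\spn(a,b)$. Suppose that $\langle\xi|T|\eta\rangle=0$ whenever $\xi,\eta$ both lie in $a^\perp$ or both lie in $b^\perp$. Since $a^\perp+b^\perp=\cH$ and $a^\perp\cap b^\perp=L^\perp$, the operator $T$ acts only in $L$. Its diagonal elements vanish in the basis of $L$ dual to $(a,b)$, so that
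\begin{equation}
\label{eq:plane}
T=\alpha|a\rangle\langle b|+\beta|b\rangle\langle a| .
\end{equation}
If $c\notin L$, vectors in $c^\perp$ can have arbitrary overlaps with $a$ and $b$. The matrix elements of $T$ on $c^\perp$ then vanish only for $\alpha=\beta=0$. Thus, for non-parallel $a$ and $b$,
\begin{equation}
\label{eq:coplanar}
\Pi(a,b,c)=0\quad\mbox{unless}\quad c\in\spn(a,b).
\end{equation}

The first consequence is that each pair of bases is irreducible by itself. Form a graph on the vectors of $A$ and $B$ by joining $a$ and $b$ when $\langle a|b\rangle\neq0$. In each connected component, the vectors from $A$ and those from $B$ have the same closed span $W$. An invariant subspace either contains a given basis vector or is orthogonal to it, so the pair $(A,B)$ is irreducible on $W$. Because $A\neq B$, some component has $\dim W\geq2$. It contains no parallel vectors $a,b$, since they would form a component of their own.

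Let $\psi\in W$ be orthogonal to all vectors of $C$ that lie in $W$. Then $\langle\psi|\Pi(a,b,c)|\psi\rangle=0$ for every triple. Indeed, if $a\notin W$, $b\notin W$ or $c\in W$, the vector concerned is orthogonal to $\psi$, and in the remaining case Eq.~(\ref{eq:coplanar}) applies. Summing over $c$, $b$ and $a$ gives $\psi=0$. Hence $W$ is spanned by vectors of $C$. This holds for every third basis, so $W=\cH$.

It follows that no two bases share a ray, and that Eq.~(\ref{eq:lambda}) holds for each pair. Hermiticity requires $\lambda^*=1-\lambda$, so that
\begin{align}
\Pi(a,b)&=\lambda P_aP_b+\lambda^*P_bP_a,\quad \re\lambda=\tfrac12,
\label{eq:pair}\\
\Tr\Pi(a,b)&=|\langle a|b\rangle|^2 .
\label{eq:trace}
\end{align}

Assume now that $d\geq3$. Then \emph{no plane contains two vectors of one basis together with a vector of another}. To see this, suppose that $a\in L=\spn(c,c')$. By Eq.~(\ref{eq:coplanar}), both sides of
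\begin{equation}
\Pi(a,c)+\Pi(a,c')=\sum_{b\in L}\Pi(a,b)
\end{equation}
are equal to the sum of $\Pi(a,b,c)+\Pi(a,b,c')$ over $b\in L$. The trace gives $1=\sum_{b\in L}|\langle a|b\rangle|^2$. Each term is less than one, so $L$ contains two vectors of $B$. It is then invariant under $(B,C)$, which is impossible for $d\geq3$.

Take any $a,b$ with $t=|\langle a|b\rangle|^2>0$. Since $\Pi(a,b)\neq0$, their plane $L$ contains a vector $c$. As just shown, it contains no further vector from any of the three bases. Each of three marginal sums therefore has a single term,
\begin{equation}
\Pi(a,b)=\Pi(b,c)=\Pi(a,c)=\Pi(a,b,c).
\end{equation}
By Eq.~(\ref{eq:trace}), all three squared overlaps are equal to $t$. The Gram determinant of the three vectors vanishes, which gives
\begin{equation}
1-3t+2\re\Delta=0,\qquad
\Delta=\langle a|b\rangle\langle b|c\rangle\langle c|a\rangle .
\end{equation}
Let $\phi$ be a unit vector in $L$ orthogonal to $c$. The number $w=\langle\phi|P_aP_b|\phi\rangle$ equals $t-\Delta$, and it satisfies
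\begin{equation}
\re w=\tfrac12(1-t),\qquad |w|^2=t(1-t)^2 .
\end{equation}
Condition~\ref{c:supp} for the outcome $c$ requires $\re(\lambda w)=0$. The squared cosines of the phases of $\lambda$ and $w$ must therefore add up to one. They are $1/(4|\lambda|^2)$ and $1/(4t)$, so that
\begin{equation}
\label{eq:four}
\frac1t+\frac1{|\lambda|^2}=4 .
\end{equation}

Since $\lambda$ does not depend on the outcomes, neither does $t$. Normalization then shows that $1/t$ is the number of vectors of $B$ that overlap with $a$. By Eq.~(\ref{eq:four}), this integer is less than four. It is not one, because no ray is shared, and it is not two, because $a$ would lie in a plane with two vectors of $B$. Hence $t=1/3$, and $a$ lies in the span $V$ of three vectors $b_1,b_2,b_3$.

Each plane $\spn(a,b_j)$ contains a vector $c_j$. These three vectors are different, since otherwise some plane $\spn(a,c_j)$ would contain two vectors of $B$. Thus $V$ is also spanned by vectors of $C$, and the irreducibility of $(B,C)$ gives $V=\cH$. The argument applies to every pair of bases, so $d=3$ and the bases are mutually unbiased.

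A fourth basis is impossible. If $\Pi(a,b,c,e)\neq0$, the four vectors lie in one plane, and by Eq.~(\ref{eq:plane}) the operator acts only in that plane. Squared overlaps of $1/3$ mean that the four Bloch vectors form a regular tetrahedron. The expectation value of $\Pi(a,b,c,e)$ is an affine function of the Bloch vector that vanishes at the four antipodal points. It is therefore identically zero, a contradiction.

On the other hand, any three mutually unbiased bases of a qutrit do have a joint probability. Up to phases, ordering, and a unitary or antiunitary transformation, they are three of the four standard bases \cite{Bri10}. These consist of the vectors $|r\rangle$ and, for $m=0,1,2$, the vectors
\begin{equation}
|m,j\rangle=\frac1{\sqrt3}\sum_{x\in\mathbb{Z}_3}\omega^{mx^2+jx}|x\rangle,
\qquad \omega=e^{2\pi i/3}.
\end{equation}
For each $(r,s)\in\mathbb{Z}_3^2$, consider the quadruple formed by $|r\rangle$ and the three vectors $|m,s+mr\rangle$. For $r=s=0$ it lies in the plane $\langle1|\psi\rangle=\langle2|\psi\rangle$. Up to phases, the other quadruples are its images under $|x\rangle\mapsto\omega^{sx}|x+r\rangle$, so each of them also lies in a plane. Label each quadruple as $a,b,c,e$, with $e$ from the unused basis, and put
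\begin{equation}
\label{eq:qutrit}
\Pi(a,b,c)=\tfrac13\,(P_a+P_b+P_c-2P_e).
\end{equation}
The other eighteen triples are assigned zero.

Within the plane, the unit vector orthogonal to $a$ has a squared overlap of $2/3$ with each of $b,c,e$. Its expectation value is therefore zero, which verifies Condition~\ref{c:supp} for $a$. Moreover, any two of the labels $r,s,s+r,s+2r$ determine $(r,s)$. The three quadruples containing $a$ thus contain each vector of the other bases once, and their operators add up to $P_a+(1+1-2)/3=P_a$. The same checks apply to $b$ and $c$.

This leaves $d=2$. The bases are now described by pairwise non-parallel unit vectors $\bu_i\in\mathbb{R}^3$, and the outcomes by sign vectors $s=(s_1,\dots,s_n)$. Write $\Pi(s)=\alpha(s)+\bv(s)\cdot\bsig$. Condition~\ref{c:supp} becomes
\begin{equation}
\label{eq:bloch}
\bu_i\cdot\bv(s)=s_i\,\alpha(s),
\end{equation}
while Condition~\ref{c:marg} states that $\sum_s\Pi(s)=1$ and $\sum_ss_i\Pi(s)=\bu_i\cdot\bsig$. Together they imply
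\begin{equation}
\label{eq:gram}
\sum_s\alpha(s)\,s_is_j=\bu_i\cdot\bu_j .
\end{equation}
By Eq.~(\ref{eq:bloch}), a linear relation $\sum_ik_i\bu_i=0$ forces $\sum_ik_is_i=0$ whenever $\alpha(s)\neq0$. For three coplanar axes, the strict triangle inequality excludes this for every $s$, in contradiction with $\sum_s\alpha(s)=1$. Any three axes must therefore be linearly independent. For $n=3$ this is also sufficient. If $\{\mathbf{w}_j\}$ is the basis dual to $\{\bu_j\}$, both conditions are satisfied by
\begin{equation}
\label{eq:qubit3}
\Pi(s)=\frac18\Big(1+\sum_{i<j}s_is_j\,\bu_i\cdot\bu_j\Big)
\Big(1+\sum_js_j\,\mathbf{w}_j\cdot\bsig\Big).
\end{equation}

For $n=4$ there is one linear relation, and the axes can be oriented so that all $k_i>0$. The Gram matrix in Eq.~(\ref{eq:gram}) has rank three, so $\alpha$ is non-zero on three linearly independent sign vectors. The four numbers $k_i$ can therefore be divided into two groups of equal sum in at least three ways. If one of them were equal to the sum of the others, there would be only one such division. Hence all three divisions into pairs are balanced, the $k_i$ are equal, and
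\begin{equation}
\label{eq:box}
\bu_1+\bu_2+\bu_3+\bu_4=0 .
\end{equation}
Geometrically, the axes are the diagonals of a rectangular box with edges $\bu_1+\bu_j$, $j=2,3,4$.

Conversely, assume Eq.~(\ref{eq:box}). If $s$ has plus signs in exactly two positions $i,j$, put
\begin{equation}
\label{eq:qubit4}
\Pi(s)=\tfrac14\big(1+\bu_i\cdot\bu_j+(\bu_i+\bu_j)\cdot\bsig\big),
\end{equation}
and put $\Pi(s)=0$ otherwise. The other two positions $l,m$ satisfy $\bu_l+\bu_m=-(\bu_i+\bu_j)$ and hence $\bu_l\cdot\bu_m=\bu_i\cdot\bu_j$, which verifies Eq.~(\ref{eq:bloch}). The three terms with a given value of $s_i$ add up to $(1+s_i\bu_i\cdot\bsig)/2$, as required.

Finally, a fifth axis would have to satisfy $\bu_5=\pm\bu_1\pm\bu_2\pm\bu_3$ without being parallel to $\bu_4$. After reorienting it and permuting the first three labels, $\bu_5=\bu_1+\bu_2-\bu_3$. But then $\bu_4+\bu_5=-2\bu_3$, and three axes are coplanar. All cases have now been decided.

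\begin{thm}
\label{thm:many}
An irreducible family of $n\geq3$ distinct orthonormal bases in dimension $d\leq\infty$ has a countably additive joint probability if and only if one of the following holds:
\begin{enumerate}
\item $d=2$, $n=3$, and the axes are not coplanar;
\item $d=2$, $n=4$, and the unit vectors along the axes can be oriented to add up to zero;
\item $d=3$, $n=3$, and the bases are mutually unbiased.
\end{enumerate}
\end{thm}

In finite dimensions, this decides the question for every finite family of bases. The space is an orthogonal sum of irreducible subspaces, and each basis vector lies in one of them. The compression of a solution to such a subspace is a solution there, since Eq.~(\ref{eq:corner}) removes all outcomes from other subspaces. Conversely, solutions on the subspaces can be added. Repeated bases can be removed by summation and restored by a Kronecker delta. A joint probability therefore exists exactly when each irreducible subspace carries either at most two distinct bases or one of the three listed configurations.

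The constraint (\ref{eq:coplanar}) also has a counterpart for continuous variables. Let $P_1,P_2,P_3$ be the projectors for outcomes $E_1,E_2,E_3$ of three arbitrary observables, and suppose that $\|P_iP_j\|<1/2$ for $i\neq j$. The map $J\psi=(P_1\psi,P_2\psi,P_3\psi)$ into the direct sum of their ranges satisfies $\|JJ^\dagger-1\|<1$, so it is onto. Every vector can then be written as $\psi_1+\psi_2+\psi_3$ with $P_j\psi_i=0$ for $j\neq i$. Any two of these terms lie in the kernel of a common projector, and Eq.~(\ref{eq:corner}) gives $\Pi(E_1,E_2,E_3)=0$.

For quadratures $x\cos\theta_i+p\sin\theta_i$ and intervals of length $\epsilon$, the squared Hilbert-Schmidt norm of $P_iP_j$ is $\epsilon^2/(2\pi\hbar|\sin(\theta_i-\theta_j)|)$. Thus $\Pi$ vanishes on every cell of a sufficiently fine grid. Three pairwise non-parallel quadratures consequently have no countably additive joint probability.

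\section{Independent systems}
\label{sec:copies}

Conditions~\ref{c:marg} and \ref{c:supp} do not distinguish the KD distribution from its real part, or from any other choice of $\lambda$. In \cite{Hof14}, a definite ordering was adopted for its mathematical convenience. It can in fact be derived, by applying the rule about impossible outcomes to two copies of the system.

Joint values for independently prepared copies should multiply. Since product states span the operators relevant to the composite system, linearity then assigns the operator $\Pi(\mathbf{E})\otimes\Pi(\mathbf{E}')$ to the outcomes $\mathbf{E}=(E_1,\dots,E_n)$ and $\mathbf{E}'$. A correlated state may exclude the combination of $E_i$ and $E_i'$ even though each of them can occur separately. The joint value should vanish in this case as well.

\begin{cond}
\label{c:copies}
For all states $\Psi\in\cH\otimes\cH$,
\begin{equation}
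\langle\Psi|\Pi(\mathbf{E})\otimes\Pi(\mathbf{E}')|\Psi\rangle=0
\end{equation}
if $\big(P_i(E_i)\otimes P_i(E_i')\big)\Psi=0$ for some $i$.
\end{cond}

Fix $i$, and write $P=P_i(E_i)$ and $P'=P_i(E_i')$. The ranges of $P^\perp\otimes P'$ and $P\otimes P'^\perp$ both lie in the kernel of $P\otimes P'$. By polarization, the matrix elements between them vanish,
\begin{equation}
\big(P^\perp\Pi(\mathbf{E})P\big)\otimes\big(P'\,\Pi(\mathbf{E}')P'^\perp\big)=0 .
\end{equation}
Since $\mathbf{E}$ and $\mathbf{E}'$ vary independently, one of the two factors must be zero for all outcomes. In combination with Eq.~(\ref{eq:corner}), this means that either $\Pi(\mathbf{E})=P_i(E_i)\Pi(\mathbf{E})$ for all $\mathbf{E}$, or $\Pi(\mathbf{E})=\Pi(\mathbf{E})P_i(E_i)$ for all $\mathbf{E}$. Assign $i$ to a set $\mathcal{L}$ in the first case, and to its complement $\mathcal{R}$ otherwise.

For $i\in\mathcal{L}$, add the operators for $E_i$ and for its complement, and multiply by $P_i(E_i)$ from the left. The second term is removed, and we find
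\begin{equation}
\Pi(\dots,E_i,\dots)=P_i(E_i)\,\Pi(\dots,\Omega_i,\dots).
\end{equation}
For $i\in\mathcal{R}$, the projector appears on the right. The projectors can thus be extracted one after another, in any order. If two indices belong to the same set, extracting them in both orders from their two-observable marginal shows that their projectors commute.

Conversely, suppose that the observables commute within $\mathcal{L}$ and within $\mathcal{R}$. The product of all projectors, with those of $\mathcal{L}$ on the left, has the correct marginals. Each $P_i(E_i)$ can be moved to the end determined by its set, and so can $P_i(E_i)\otimes P_i(E_i')$ in the tensor product. Conditions~\ref{c:supp} and \ref{c:copies} follow, and we arrive at a characterization that needs no assumption on spectra or irreducibility.

\begin{thm}
\label{thm:copies}
For any finite family of observables, Conditions~\ref{c:marg}--\ref{c:copies} can be satisfied if and only if the family can be divided into two sets $\mathcal{L}$ and $\mathcal{R}$, possibly empty, each consisting of mutually commuting observables. The solutions are exactly the products
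\begin{equation}
\Pi(\mathbf{E})=\prod_{i\in\mathcal{L}}P_i(E_i)\prod_{j\in\mathcal{R}}P_j(E_j)
\end{equation}
obtained from such divisions. For two non-commuting observables, the only solutions are the KD operators $Q(F)P(E)$ and $P(E)Q(F)$.
\end{thm}

\section{Relation to known quasi probabilities}
\label{sec:phys}

For two bases without common eigenvectors, which is the case considered in \cite{Hof14}, Theorem~\ref{thm:two} confirms Hofmann's conclusion and specifies that the weight of the orderings can be chosen once on each irreducible subspace. The family (\ref{eq:lambda}) also appears in the analysis of quantum work in \cite{Pei23}. The support condition used there is a different one, and it serves to make each operator a function of two projectors alone. Here the observables are fixed, and no functional dependence is assumed. Theorem~\ref{thm:copies} selects the same two distributions as the conditional expectations of \cite{Spr25}. It uses different axioms, and it extends the selection to vanishing overlaps, degenerate and continuous spectra, and more than two observables.

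In signal analysis, the analogue of Condition~\ref{c:supp} for time and frequency is called strong finite support. It has been studied within Cohen's class of translation covariant distributions \cite{Lou93}. Theorem~\ref{thm:two} shows that no new bilinear distributions with the correct marginals appear when covariance is dropped.

Maps with two product rules are known in algebra as biderivations. Bre\v{s}ar, Martindale and Miers proved that every biderivation of a non-commutative prime ring is the commutator multiplied by an element of the extended centroid \cite{Bre93}. The double expansion and the construction of $Z$ in Sec.~\ref{sec:two} are adapted from that theory, and double commutators like Eq.~(\ref{eq:double}) occur there as extremal biderivations \cite{Ben09}. Those results concern maps defined on a whole ring. They do not apply directly to $D$, whose arguments are restricted to two different commutative algebras.

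For orthogonal axes, Eq.~(\ref{eq:qubit3}) reduces to the familiar symmetrized distribution of three Pauli operators \cite{Rao21}. More generally, if $\gamma_1,\dots,\gamma_n$ anticommute and have eigenvalues $\pm1$, the symmetrized operators $2^{-n}(1+\sum_is_i\gamma_i)$ satisfy Conditions~\ref{c:marg} and \ref{c:supp}, because each $\gamma_j$ has zero expectation value on the eigenspaces of the others. Non-degeneracy is therefore essential in Theorem~\ref{thm:many}. The nine planes used in Eq.~(\ref{eq:qutrit}) are those of the classical Hesse configuration, whose relation to mutually unbiased bases is well known \cite{Ben10}. According to Eqs.~(\ref{eq:pair}) and (\ref{eq:four}), the pair marginals of this solution have $\lambda=e^{\pm i\pi/3}$. The presence of a third basis thus selects a distribution that is neither of the KD type nor of the Margenau-Hill type.

Longer products of projectors are widely used as extended KD distributions \cite{Arv24}. They can assign non-zero values to intermediate outcomes that the state excludes. Theorem~\ref{thm:many} shows that, for irreducible families of three or more bases in dimension four or higher, every linear and countably additive distribution with the correct marginals has some values of this kind.

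\section{Conclusions}
\label{sec:concl}

Correct marginals and the absence of impossible outcomes amount to a product rule for the operators that represent a joint probability. For two observables, this rule can be solved in full generality. Outside the subspace on which the observables commute, the only freedom is the weight of the two orderings, and this weight must commute with both observables. For three or more bases, the conditions are so restrictive that only two qubit configurations and one qutrit configuration survive as irreducible solutions. The classification of three or more degenerate or continuous observables under these two conditions alone remains open.

Once the same requirement is applied to independent copies, the answer is complete for all finite families of observables. Each observable must act either from the left or from the right, so at most two commuting sets can be accommodated. Within these conditions, the complex values of the Kirkwood-Dirac distribution cannot be avoided for any pair of non-commuting observables.

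\end{document}
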